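\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eH}{e_{\rm H}}
\newcommand{\EH}{\mathcal{E}_{\rm H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\sH}{\mathsf{H}}
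\newcommand{\op}{{\rm op}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pscal}[1]{\langle #1\rangle}

\title[The error in Hartree's theory]{The error in Hartree's theory for generic mean-field Bose systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lewin, Nam and Rougerie proved that the ground state energy of a generic mean-field system of $N$ bosons is given by Hartree's theory, up to an error $o(N)$. We show that the error is $O(\log N)$, and that this holds without any decay of the potentials. Under a mild condition on the tail of the interaction we obtain the optimal bound $O(1)$. Singularities as strong as the kinetic energy are allowed, and Hartree minimizers need not exist, be unique or be non-degenerate. This covers bosonic atoms of any charge and boson stars of any subcritical mass. Finally, we show that the bound $O(1)$ is false in general: for continuous interactions tending to zero at infinity, the error can be almost as large as $\log N/\log\log N$.
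\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In the mean-field regime, the ground state of a large Bose system is expected to look as if all the particles occupied the same orbital. Optimizing over this orbital gives Hartree's energy $\eH$. Lewin, Nam and Rougerie~\cite[Thm.~1.1]{LNR} proved that the ground state energy satisfies $E(N)=N\eH+o(N)$ for generic unconfined systems, whatever the sign of the interaction. Their argument uses compactness and yields no rate. Bogoliubov's theory suggests that
\begin{equation}\label{eq:conj}
E(N)=N\eH+O(1),
\end{equation}
but it is an expansion around a non-degenerate minimizer, which such a system need not have.

The purpose of this paper is to decide whether~\eqref{eq:conj} holds in the generality of~\cite{LNR}. We find that it does under a mild condition on the tail of the interaction, that it can fail without such a condition, and that it is always true up to a logarithm.

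\subsubsection*{\bf The model}
Let $d\ge1$, $m\ge0$ and $s\in(0,1]$. We set
$$K=(m^2-\Delta)^s-m^{2s},\qquad T=K+V,$$
and consider on $\bigotimes_s^NL^2(\R^d)$ the Hamiltonian
$$H_N=\sum_{j=1}^NT_j+\frac1{N-1}\sum_{1\le i<j\le N}w(x_i,x_j).$$
The potentials $V$ and $w$ are real and locally integrable, and $w(x,y)=w(y,x)$. In~\cite{LNR}, $w$ is a function of $x-y$. The Hartree functional is
$$\EH(u)=\pscal{u,Tu}+\frac12\iint w(x,y)|u(x)|^2|u(y)|^2\,dx\,dy.$$
We denote by $E(N)$ and $\eH$ the infima of $\pscal{\Psi,H_N\Psi}$ and of $\EH(u)$ over normalized functions in $C_c^\infty$. Operator inequalities are meant as forms on $C_c^\infty$. The trial state $u^{\otimes N}$ gives $E(N)\le N\eH$.

\subsubsection*{\bf Earlier results}
Hartree's theory was justified for bosonic atoms by Benguria and Lieb~\cite{BL}, and for boson stars by Lieb and Yau~\cite{LY}, using special properties of the Coulomb potential. We refer to~\cite{R} for a review of the subject.

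The estimate~\eqref{eq:conj} is known in two kinds of situations. The first is that of regular interactions: Lewin~\cite[Sec.~3]{L} proved it when $\widehat w\in L^1$, for any external potential. Other interactions can then be treated by approximation, but the rate is lost. The second is that in which Bogoliubov's correction has been derived, see~\cite{S,GS,LNSS,NS} and, for translation-invariant systems, the work of Brooks and Seiringer~\cite{BS}. Several of these results allow singular interactions, and they identify the term of order one. They need minimizers which exist and are non-degenerate modulo symmetries. We are not aware of any rate under the sole hypotheses of~\cite{LNR}.

\subsubsection*{\bf Main results}
Adding a constant to $V$ does not change $N\eH-E(N)$. We use this freedom in the following

\medskip
\noindent\textbf{Assumption on the singularities of $V$ and $w$.}
{\it There are a constant $A$ and an integer $2\le N_0\le A$ such that}
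\begin{gather}
T\ge A^{-1}K+1\quad\text{\it and}\quad\inf\sigma(T)\le A,\label{A1}\\
|w(\cdot,y)|\le A(K+1)\quad\text{\it for almost all }y,\label{A2}\\
H_{N_0}\ge A^{-1}(T_1+\dots+T_{N_0}).\label{A3}
\end{gather}

In~\cite{LNR} it is assumed that $V$ and $w$ decay at infinity and are form-bounded with respect to the kinetic energy, the relative bounds of $V_-$ and $w_-$ having a sum less than $1$. These form bounds alone give \eqref{A1}--\eqref{A3}, with $N_0=2$. Here $V$ may also be periodic or confining, and $w$ may be any bounded symmetric function. For the bound of order one we need in addition the following

\medskip
\noindent\textbf{Assumption on the tail of $w$.}
{\it We have $w(x,y)=(w_1+\omega_0w_2)(x-y)$, with real functions such that}
\begin{equation}\label{A4}
\begin{gathered}
w_1(x)=\int e^{ip\cdot x}\,d\varsigma(p),\qquad |\varsigma|(\R^d)\le A,\\
|w_2|\le A(K+1),\qquad\sum_{z\in\Z^d}\,\sup_{z+[0,1]^d}\omega_0^2\le A.
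\end{gathered}
\end{equation}

This puts no further restriction on the local singularities. A form-bounded interaction satisfies~\eqref{A4} if it is $O(|x|^{-d/2-\eps})$ at infinity. It also does if, outside of a ball, it is in $L^p$ with $\max\{1,d/(2s)\}<p\le2$ (take for $\omega_0$ its $L^p$ norms on unit cubes), or equal to a multiple of $|x|^{-\alpha}$ with any $\alpha>0$ (a dyadic decomposition shows that a smooth tail of this kind has an integrable Fourier transform).

\begin{theorem}[\textbf{Error in Hartree's theory}]\label{thm:main}\mbox{}\\
Assume \eqref{A1}--\eqref{A3}. There is a constant $C=C(A,d,s,m)$ such that the following holds for all $N\ge N_0$.

\medskip\noindent$(i)$ We have
$$\boxed{0\le N\eH-E(N)\le C\log N.}$$

\noindent$(ii)$ If $w$ also satisfies~\eqref{A4}, then
$$\boxed{0\le N\eH-E(N)\le C.}$$

\noindent$(iii)$ Let $\Psi$ be a normalized bosonic state of finite energy, and $\pi_\Psi$ the two-particle marginal of $|\Psi|^2$. There is a finitely supported probability measure $\mu$ on the unit sphere of $L^2(\R^d)$ such that
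\begin{multline*}
\int\big(\EH(u)-\eH\big)\,d\mu(u)+\frac12\Big\|\pi_\Psi-\int|u|^2\otimes|u|^2\,d\mu(u)\Big\|_{L^1(\R^{2d})}\\
\le\frac{\pscal{\Psi,H_N\Psi}-E(N)+C\log N}{N}.
\end{multline*}
\end{theorem}

The order in $(ii)$ is optimal, since Bogoliubov's correction does not vanish in general~\cite{GS,LNSS}. Item $(iii)$ complements the weak convergence of states proved in~\cite{LNR}. It concerns only the positions of the particles, but it holds in norm without any binding condition, and so it also describes the particles which escape to infinity.

\begin{example}[\textbf{Bosonic atoms}]
Take $d=3$, $s=1$, $V=-(t|x|)^{-1}$ and $w=|x-y|^{-1}$. Then~\eqref{eq:conj} holds for every $t>0$. This includes the critical value $t_c\simeq1.21$ and the range $t>t_c$, where there is no Hartree minimizer. The expansion of~\cite{LNSS} applies for $t<t_c$.
\end{example}

\begin{example}[\textbf{Boson stars}]
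Take $d=3$, $s=1/2$, $V=0$ and $w=-\kappa|x-y|^{-1}$. Let $\kappa_c$ be the coupling beyond which $\eH=-\infty$. By~\cite{LY}, for every coupling $\kappa'<\kappa_c$ the Hamiltonian is bounded from below when $N$ is large. Choosing $\kappa'>\kappa$ gives~\eqref{A3}. Hence~\eqref{eq:conj} holds for all $\kappa<\kappa_c$. The hypotheses of~\cite{BS} were verified there for small $\kappa$.
\end{example}

Our second result says that~\eqref{eq:conj} is false under the hypotheses of~\cite{LNR}, and that the power of the logarithm in $(i)$ cannot be lowered.

\begin{theorem}[\textbf{An interaction with unbounded error}]\label{thm:example}\mbox{}\\
Let $d\ge1$, $s=1$ and $V=0$, and let $(\delta_N)$ be any positive sequence tending to zero. There is an even continuous function $w$ on $\R^d$, tending to zero at infinity, such that for the interaction $w(x-y)$ and infinitely many $N$,
$$\boxed{N\eH-E(N)\ge\delta_N\,\frac{\log N}{\log\log N}.}$$
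\end{theorem}

\begin{remark}[What is left open]
A factor $\log\log N$ separates the two theorems. For a general tail in $L^p$ with $2<p<\infty$ we only prove the bound $C\log N$, and we do not know whether~\eqref{eq:conj} holds. We also use that $e^{-tT}$ preserves positivity, which excludes magnetic fields.
\end{remark}

The proof of Theorem~\ref{thm:main} can be summarized as follows.
\begin{enumerate}
\item We add a concave function of the density to the energy and optimize over both the state and the number of particles. This produces a state with very small pair correlations.
\item Under~\eqref{A4}, the energy of these correlations can be estimated directly.
\item In general it cannot, and we use that no Hartree state has an energy below $\eH$. If correlations lowered the energy too much, then a random Hartree state imitating them, with a larger amplitude, would go below $\eH$. We apply this argument on each of $\log N$ scales.
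\end{enumerate}
Several ingredients have predecessors. Conditioning on some of the particles is used in~\cite{LY,L} and, together with the chain rule for the entropy, by Brand\~ao and Harrow~\cite{BH}. Kiessling~\cite{K} treated the bosonic kinetic energy as a Fisher information. The idea of bounding pair correlations in operator norm through a second-order optimality condition is due to Jeronimo, Wu and Xu~\cite{JWX}, who apply it to the product state of largest overlap. The third step is in the spirit of randomized rounding for quadratic programs, see e.g.~\cite{CW}.

\medskip
\paragraph*{\bf Organization of the paper.}
Section~\ref{sec:reduction} reduces the problem to a two-body estimate. Items $(i)$ and $(iii)$ of Theorem~\ref{thm:main} are proved in Section~\ref{sec:log}, item $(ii)$ in Section~\ref{sec:one}, and Theorem~\ref{thm:example} in Section~\ref{sec:example}. Appendix~\ref{app} contains a discretization argument. The constants $C,c>0$ depend only on $A,d,s,m$ and may change from line to line.

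\section{Reduction to a two-body problem}\label{sec:reduction}

\subsection{Finite systems}
To avoid all questions of domains and of existence, we work on finite sets, with constants independent of their size. A \emph{finite system} consists of a finite set $X$, a real symmetric matrix $T$ on $\ell^2(X)$ with $T(x,y)\le0$ for $x\ne y$, and a real symmetric function $w$ on $X^2$, such that
\begin{equation}\label{eq:finite}
T\ge1,\quad\inf\sigma(T)\le A,\quad|w(\cdot,y)|\le AT,\quad H_{N_0}\ge A^{-1}\sum_jT_j.
\end{equation}
Here $H_N$, $E(N)$ and $\eH$ are defined as before.

Let $a^{-1}$ be a positive integer, $\Delta_a$ the nearest-neighbor Laplacian on $a\Z^d$, and $K_a=(m^2-\Delta_a)^s-m^{2s}$. On the Brillouin zone, the symbols satisfy
\begin{equation}\label{eq:symbol}
\tfrac13K(p)\le K_a(p)\le K(p)\le|p|^{2s}.
\end{equation}
The off-diagonal entries of $K_a$ are $-\cJ(x-y)$ with $\cJ\ge0$. For $s<1$ this follows from $K_a=c_s\int_0^\infty(1-e^{t\Delta_a})e^{-tm^2}t^{-1-s}dt$. Averaging $K_a(p)=\sum_z\cJ(z)(1-\cos p\cdot z)$ over a Gaussian $p$ of variance $\ell^{-2}$ gives
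\begin{equation}\label{eq:jump}
\sum_{z\ne0}\cJ(z)\min\{1,|z|^2/\ell^2\}\le C\ell^{-2s}.
\end{equation}
A \emph{lattice system} has a finite $X\subset a\Z^d$ and $T=\1_XK_a\1_X+V$, and satisfies \eqref{A1}--\eqref{A3} on $X$ with $K_a$ in place of $K$. It is a finite system, with $A^2$ in place of $A$. For such a system, the bound on $w_2$ in~\eqref{A4} is required of $w_2(x-y)$ in either variable, the other one being fixed in $X$.

\begin{lemma}[\textbf{Discretization}]\label{lem:discrete}\mbox{}\\
It suffices to prove items $(i)$ and $(ii)$ of Theorem~\ref{thm:main} for lattice systems, with constants independent of $a$ and $X$.
\end{lemma}

The proof is in Appendix~\ref{app}. We will often use the localization formula
\begin{equation}\label{eq:IMS}
\pscal{\phi v,M\phi v}=\pscal{\phi^2v,Mv}-\frac12\sum_{x,y}M(x,y)\big(\phi(x)-\phi(y)\big)^2v(x)v(y),
\end{equation}
valid for any real symmetric matrix $M$ and real functions $\phi,v$.

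\subsection{Densities and correlations}
For $\nu\ge0$ on $X$ let $\cT(\nu)=\pscal{\sqrt\nu,T\sqrt\nu}$. This function is homogeneous of degree one, and it is convex because of the sign of $T(x,y)$. For a symmetric probability $P$ on $X^n$, with marginals $P^{(j)}$, we put
$$\cT(P)=\pscal{\sqrt P,T_1\sqrt P}=\sum_{z\in X^{n-1}}\cT\big(P(\cdot,z)\big),\qquad w(P)=\sum_{x,y}w(x,y)P^{(2)}(x,y).$$
By convexity, $\cT(P^{(j)})$ increases with $j$. Hence~\eqref{eq:finite} gives, for $n\ge N_0$,
\begin{equation}\label{eq:coercive}
|w(P)|\le A\cT(P),\qquad\cT(P)+\tfrac12w(P)\ge A^{-1}\cT(P).
\end{equation}
Replacing any wave function $\Psi$ by the square root of the symmetrization of $|\Psi|^2$ does not increase the energy. Thus $E(N)/N$ is the minimum of $\cT(P)+\frac12w(P)$, and non-symmetric trial states are allowed. The same is true in the continuum. Note that $0\le E(N)/N\le\eH\le C$ for $N\ge N_0$.

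Let now $\pi$ be a symmetric probability on $X^2$, with marginal $\rho$. Let $Y$ be the support of $\rho$ and $T_Y$ the restriction of $T$ to $\ell^2(Y)$. We define
$$u=\sqrt\rho,\qquad U=(T_Yu)/u,\qquad h=T_Y-U.$$
Then $hu=0$, and by~\eqref{eq:IMS}
$$\fd(f):=\pscal{uf,huf}=\frac12\sum_{x,y\in Y}|T(x,y)|\,u(x)u(y)\big(f(x)-f(y)\big)^2\ge0.$$
For any probability $\nu$ on $Y$ we have
\begin{equation}\label{eq:tangent}
\cT(\nu)=\fd\big(\sqrt{\nu/\rho}\big)+\sum_xU(x)\nu(x).
\end{equation}
The numbers $p_t^x(y)=e^{-th}(x,y)u(y)/u(x)$ are the transition probabilities of a Markov process on $Y$, which is reversible with respect to $\rho$.

Real functions on $Y^2$ are called \emph{kernels}. We write $(\cdot,\cdot)$ for the scalar product of $L^2(\rho\otimes\rho)$, $\norm{\cdot}_p$ for the norm of $L^p(\rho\otimes\rho)$, and $\norm{\cdot}_\op$ for the norm of the associated integral operator on $L^2(\rho)$. Products of kernels are pointwise. The two-particle semigroup
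$$(\Pi_tD)(x,y)=\sum_{x',y'}p_t^x(x')\,p_t^y(y')\,D(x',y')$$
is a contraction for all these norms, and $\Pi_t=e^{-t\sH}$ with $\sH\ge0$ self-adjoint.

We measure the correlations of $\pi$ by the kernels
$$\Gamma=\frac\pi{\rho\otimes\rho}-1,\qquad\chi=\sqrt{\frac\pi{\rho\otimes\rho}}-1,\qquad\text{so that}\quad\Gamma=2\chi+\chi^2.$$
Their kinetic energy and the excess Hartree energy of $u$ are
$$\cD=\cT(\pi)-\cT(\rho)=\tfrac12(\chi,\sH\chi),\qquad g=\EH(u)-\eH\ge0.$$
Finally, we set $L=1+\log(1+\Tr e^{-T})$.

\subsection{Selection of a weakly correlated state}

\begin{proposition}[\textbf{Selection}]\label{prop:select}\mbox{}\\
Consider a finite system, and let $N\ge N_0$ and $b>0$. Then either $N\eH-E(N)\le C(1+bL)$, or there are a symmetric probability $\pi$ on $X^2$ and numbers $0<k\le N$ and $0\le S\le C$ such that
\begin{gather}
N\eH-E(N)\le C(1+kS),\qquad S+g\le\frac12|(w,\Gamma)|+\frac{CbL}k,\label{sel1}\\
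\norm\Gamma_\op\le\frac5k,\qquad\cD\le\frac{3S}k,\qquad\norm\chi_2^2\le\frac{3S}b,\label{sel2}\\
T_Y\le2h+C,\qquad\cT(\rho)+\cD\le C.\label{sel3}
\end{gather}
The constant $C$ depends only on $A$, and in particular not on $b$.
\end{proposition}

\begin{proof}
We write $\Ent(\nu|\nu')=\sum\nu\log(\nu/\nu')$ and $\rho_*(x)=e^{-T}(x,x)/\Tr e^{-T}$. For a probability $\nu>0$, the Golden--Thompson inequality $\Tr e^{M+M'}\le\Tr e^Me^{M'}$ gives $\Tr e^{\log(\nu/\rho_*)-T}\le\Tr e^{-T}$. Therefore
\begin{equation}\label{eq:GT}
\log(\nu/\rho_*)\le T+L,\qquad\Ent(\nu|\rho_*)\le\cT(\nu)+L.
\end{equation}
By continuity this holds for any probability $\nu$, the operator inequality being restricted to its support.

\subsubsection*{\bf Step 1. Choice of the state}
Let $n_0=\lceil10A^2(1+bL)\rceil$. If $N\le n_0$, the first alternative holds. Otherwise, for $n_0\le n\le N$ we put $\theta_n=(N+1-n)/N$ and
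$$\cF_n(P)=\cT(P)+\frac12w(P)+\theta_n^2\big(\cT(P)-\cT(P^{(1)})\big)-\frac bn\Ent(P^{(1)}|\rho_*).$$
This makes sense for a symmetric $P$ in at least $N_0$ variables. By~\eqref{eq:coercive} and~\eqref{eq:GT},
\begin{equation}\label{eq:Fcoercive}
\cT(P)\le2A\big(\cF_n(P)+1\big).
\end{equation}
Let $F_n$ be the minimum of $\cF_n$ over symmetric probabilities on $X^n$, and let $\eta_n=\eH-F_n$. Product states and~\eqref{eq:Fcoercive} show that $0\le\eta_n\le C$. The ground state of $H_N$ shows that $F_N\le E(N)/N+CN^{-2}$.

We choose $n\in[n_0,N]$ which \emph{maximizes} $ne^{-2n/N}\eta_n$. Then
\begin{equation}\label{eq:neta}
N\eH-E(N)\le N\eta_N+C\le e^2n\eta_n+C.
\end{equation}
If $n=n_0$, the first alternative holds again. Assume that $n>n_0$, and write $\theta=\theta_n$ and $\eta=\eta_n$. By maximality and $e^{-2/N}\le1-2/N+2/N^2$,
\begin{equation}\label{eq:max}
n(\eta_{n-1}-\eta)\le n\Big(\frac n{n-1}e^{-2/N}-1\Big)\eta\le\Big(2\theta-\frac12\Big)\eta.
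\end{equation}
Let $P$ be a minimizer for $F_n$. We take
$$\pi=P^{(2)},\qquad\cK=\cT(P)-\cT(\rho),\qquad S=\eta+\cK,\qquad k=\theta n.$$
By~\eqref{eq:Fcoercive} we have $\cT(\rho)+\cD\le\cT(P)\le C$ and $S\le C$. The equality $\cF_n(P)=\eH-\eta$ reads
$$\eta+g+(1+\theta^2)\cK=-\frac12(w,\Gamma)+\frac bn\Ent(\rho|\rho_*),$$
which gives the second inequality in~\eqref{sel1}.

\subsubsection*{\bf Step 2. Conditioning on one particle}
For $x\in Y$, let $P^x$ be the law of the other $n-1$ particles when one is at $x$, and $\rho^x$ its marginal. When $x$ has law $\rho$, the averages of $\cT(P^x)$, $w(P^x)$ and $\cT(\rho^x)$ are $\cT(P)$, $w(P)$ and $\cT(\rho)+\cD$. The average of $\Ent(\rho^x|\rho_*)$ is $\Ent(\rho|\rho_*)+\Ent(\pi|\rho\otimes\rho)$, and the last entropy is at least the squared Hellinger distance $\norm\chi_2^2$. Since $\theta_{n-1}^2-\theta^2\le3\theta/N$, we find
$$F_{n-1}\le\sum_x\rho(x)\cF_{n-1}(P^x)\le F_n+\frac{3\theta}N\cK-\theta^2\cD-\frac bn\norm\chi_2^2.$$
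Together with~\eqref{eq:max}, this gives
$$n\theta^2\cD+b\norm\chi_2^2+\tfrac12\eta\le3\theta S.$$
The last two bounds in~\eqref{sel2} follow. We also get $n\eta\le6kS$, which by~\eqref{eq:neta} completes the proof of~\eqref{sel1}.

\subsubsection*{\bf Step 3. The first variation}
Let $U'=\frac bn\log(\rho/\rho_*)$. For a symmetric probability $P'$ on a power of $Y$, with marginal $\rho'$, we have by~\eqref{eq:tangent}
\begin{align}
\cL(P')&:=(1+\theta^2)\cT(P')+\frac12w(P')-\sum(\theta^2U+U')\rho'\nonumber\\
&=\cF_n(P')+\theta^2\fd\big(\sqrt{\rho'/\rho}\big)+\frac bn\Ent(\rho'|\rho).\label{eq:L}
\end{align}
Thus $P$ also minimizes $\cL$ on $Y^n$. This means that $\Psi=\sqrt P$ is a ground state, with eigenvalue $nF_n$, of
$$\mathbb H=\sum_{j=1}^n\big((1+\theta^2)h+U-U'\big)_j+\frac1{n-1}\sum_{i<j}w(x_i,x_j).$$
Its density matrix $\gamma(x,y)=\sum_z\Psi(x,z)\Psi(y,z)$ satisfies $0\le\gamma(x,y)\le u(x)u(y)$, with equality on the right for $x=y$. Hence $\sum_yh(x,y)\gamma(x,y)\ge u(x)(hu)(x)=0$.

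We multiply the eigenvalue equation by $\Psi$ and sum over all the variables but the first. After dropping the non-negative term just discussed, we get
$$nF_n\ge U(x)-U'(x)+(n-1)\cL(P^x)+\sum_yw(x,y)\rho^x(y)-\frac12w(P^x).$$
The last two terms add up to at least $-\frac32A\cT(P^x)$. Moreover,
$$\cL(P^x)\ge\cF_n(P^x)\ge\cF_{n-1}(P^x)-3\cT(P^x)/N.$$
Using~\eqref{eq:Fcoercive}, then $n-1\ge9A^2$ and~\eqref{eq:max}, we obtain
\begin{align*}
U(x)-U'(x)&\le nF_n-(n-1-9A^2)\cF_{n-1}(P^x)+9A^2\\
&\le n(\eta_{n-1}-\eta)+C\le C.
\end{align*}
By~\eqref{eq:GT} we have $U'\le\frac12T_Y+1$. So $h=T_Y-U\ge\frac12T_Y-C$, which proves~\eqref{sel3}.

\subsubsection*{\bf Step 4. The second variation}
The operator $\Gamma$ on $L^2(\rho)$ is symmetric and vanishes on constants. Let $f$ be a real normalized eigenfunction of mean zero, with eigenvalue $\lambda_0$, and let $\lambda=1+(n-1)\lambda_0$. For small $\eps$, consider the probability $P_\eps$ proportional to $P\,(1+\eps\sum_jf(x_j))^2$. Its marginal is $\rho\,(1+2\eps\lambda f+O(\eps^2))$.

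Formula~\eqref{eq:IMS} for $\mathbb H-nF_n$ and the bound $\gamma\le u\otimes u$ give
$$\cL(P_\eps)-F_n\le(1+\theta^2)\eps^2\fd(f).$$
We compare with~\eqref{eq:L}, where $\cF_n(P_\eps)\ge F_n$, and let $\eps\to0$. This yields
$$\lambda^2\big(\theta^2\fd(f)+2b/n\big)\le2\fd(f).$$
Hence $|\lambda|\le\sqrt2/\theta$, also when $\fd(f)=0$. We conclude that $|\lambda_0|\le(1+\sqrt2/\theta)/(n-1)\le5/k$.
\end{proof}

\section{The logarithmic bound}\label{sec:log}

It remains to estimate the correlation energy $(w,\Gamma)$. The bound on $\norm\Gamma_\op$ would suffice if $w$ had a bounded trace norm on $L^2(\rho)$. We will see that, after smoothing, this is almost true, because $u$ almost minimizes the Hartree energy.

\subsection{Copositive kernels}
A symmetric kernel $Q$ is \emph{copositive} if $\sum Q(x,y)\nu(x)\nu(y)\ge0$ for all $\nu\ge0$. For a symmetric kernel $D$ we define the norm
$$\norm D_*=\inf\Big\{\sum_x\tau(x)\rho(x)\ :\ -\tau\le D\le\tau\text{ as operators on }L^2(\rho)\Big\},$$
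where the function $\tau$ acts by multiplication. Taking for $\tau$ a constant, or $\tau(x)=\sum_y|D(x,y)|\rho(y)$, gives the first of the following inequalities. The second is the Cauchy--Schwarz inequality:
\begin{equation}\label{eq:star}
\norm D_*\le\min\{\norm D_\op,\norm D_1\},\qquad|(f\otimes f',D)|\le\norm f_\infty\norm{f'}_\infty\norm D_*.
\end{equation}

\begin{lemma}[\textbf{Copositive kernels of small mean}]\label{lem:copositive}\mbox{}\\
If $Q$ is copositive and $|Q|\le1$, then for every symmetric kernel $D$,
$$|(Q,D)|\le24\norm D_*+20\sqrt{(Q,1)}\,\norm D_2.$$
\end{lemma}

\begin{proof}
We construct a random $\nu\ge0$ with mean $\rho$ and with covariance close to $\frac14D\,\rho\otimes\rho$. Let $r(x)=\sum_yD(x,y)^2\rho(y)$. Take $\tau>0$ such that $\pm2D\le\tau$ as operators and $2r\le\tau$ pointwise. The mean $\bar\tau=\sum\tau\rho$ can be taken arbitrarily close to $2\norm D_*+2\norm D_2^2$.

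\subsubsection*{\bf Step 1. A triangular factorization}
Order $Y$ so that $\tau$ is non-increasing. Let $\lambda_x=\rho(x)/\tau(x)$ and $B_{xy}=\sqrt{\lambda_x\lambda_y}\,D(x,y)$. Then $\norm B\le1/2$ on $\ell^2(Y)$. We write the Cholesky factorization $1+B=MM^*$, where $M=1+R$ is lower triangular with positive diagonal. We have $\norm{M^{-1}}^2\le2$ and $\norm R\le3$.

Since $M^{-1}B=M^*-M^{-1}$, we have $|R_{yx}|\le|(M^{-1}B)_{xy}|$ for $x\le y$. These entries involve only the $B_{x'y}$ with $x'\le y$. Therefore
\begin{equation}\label{eq:row}
\sum_xR_{yx}^2\le2\sum_{x\le y}B_{xy}^2\le\frac{2\lambda_yr(y)}{\tau(y)}\le\lambda_y.
\end{equation}
Next, fix $x$ and let $v=(M^*)^{-1}e_x$, where $e_x$ is the basis vector. Then $v$ is supported in $\{y\le x\}$ and $(1+B)v=Me_x$, so $R_{yx}=(Bv)_y$ for $y>x$. By~\eqref{eq:row}, $\norm{v-e_x}^2\le2\norm{R^*e_x}^2\le2\lambda_x$. Hence
\begin{equation}\label{eq:column}
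\sum_y\tau(y)R_{yx}^2\le\tau(x)R_{xx}^2+2\sum_y\tau(y)B_{yx}^2+2\tau(x)\norm{B(v-e_x)}^2\le3\rho(x).
\end{equation}
Put $f_x(y)=R_{yx}/\sqrt{\lambda_x\lambda_y}$ and $\Sigma=\sum_x\lambda_xf_x\otimes f_x$. The identity $B=R+R^*+RR^*$ and the bounds \eqref{eq:row}--\eqref{eq:column} become
$$D(x,y)=f_x(y)+f_y(x)+\Sigma(x,y),\qquad\Sigma(y,y)\le1,\qquad\norm{f_x}_{L^2(\rho)}^2\le3\tau(x).$$
We also have
$$\norm\Sigma_2^2=\sum_{x,y}\tau(x)\tau(y)(RR^*)_{xy}^2\le\sum_y\tau(y)^2\norm{RR^*e_y}^2\le9\bar\tau.$$

\subsubsection*{\bf Step 2. The random density}
Let $n_x,n_x'$ be independent Poisson variables of mean $\lambda_x/2$. The random function $\xi=\sum_x(n_x-n_x')f_x$ has a symmetric law and covariance $\Sigma$. We define
$$\nu(y)=\tau(y)n_y+\frac{\rho(y)}4\Big(\big(1+\xi(y)\big)^2+1-\Sigma(y,y)\Big)\ge0.$$
Then $\E\nu=\rho$. All the cumulants of a Poisson variable are equal to its mean, and the odd moments of $\xi$ vanish. Thus
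\begin{multline*}
\frac{\E\,\nu(x)\nu(y)}{\rho(x)\rho(y)}=1+\frac{D(x,y)}4+\frac{\tau(x)}{2\rho(x)}\delta_{xy}+\frac{f_x(y)^2+f_y(x)^2}8\\
+\frac{\Sigma(x,y)^2}8+\frac1{16}\sum_z\lambda_zf_z(x)^2f_z(y)^2.
\end{multline*}
The last four terms have total $L^1$ norm at most $(\frac12+\frac34+\frac98+\frac9{16})\bar\tau\le3\bar\tau$. Copositivity gives $0\le(Q,1)+\frac14(Q,D)+3\bar\tau$, and so
$$-(Q,D)\le4(Q,1)+24\norm D_*+24\norm D_2^2.$$
We replace $D$ by $\pm tD$, divide by $t$ and optimize over $t>0$.
\end{proof}

\subsection{Estimate of the correlation energy}
In this subsection, $\pi$ is any symmetric probability satisfying~\eqref{sel3}. From $|w(\cdot,y)|\le AT_Y\le C(h+1)$ we get, for any kernel $D$,
\begin{equation}\label{eq:form}
(|w|,D^2)\le C\big(D,(1+\sH)D\big),\qquad|(w,D)|\le C\norm{(1+\sH)^{1/2}D}_2.
\end{equation}
The density $\rho$ is the average of the densities $p_t^x$. The kinetic cost of this decomposition is
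$$\kappa(t):=\sum_x\rho(x)\cT(p_t^x)-\cT(\rho)=\sum_x\rho(x)\,\fd\big(\sqrt{p_t^x/\rho}\big).$$
It is non-increasing in $t$, by the semigroup property and the convexity of $\cT$. The inequality $(\alpha-\beta)\log(\alpha/\beta)\ge4(\sqrt\alpha-\sqrt\beta)^2$ gives $\frac d{dt}\Ent(p_t^x|\rho)\le-4\fd(\sqrt{p_t^x/\rho})$. By Jensen's inequality and~\eqref{sel3}, it follows that
$$4\int_1^\infty\kappa(t)\,dt\le\sum_x\rho(x)\Ent(p_1^x|\rho)\le\log\Tr e^{-2h}\le C+\log\Tr e^{-T}.$$
In particular,
\begin{equation}\label{eq:cost}
\sum_{t=2,4,8,\dots}t\,\kappa(t)\le CL.
\end{equation}

\begin{lemma}[\textbf{The interaction at one scale}]\label{lem:scale}\mbox{}\\
For $t\ge1$ and every symmetric kernel $D$,
$$|(\Pi_tw,D)|\le C\norm D_*+C\sqrt{g+\kappa(t)}\,\norm D_2.$$
\end{lemma}

\begin{proof}
Let $W=\Pi_tw$ and $\delta=g+\kappa(t)$. By~\eqref{eq:form} we have $\norm W_2\le C$, so we may assume that $\delta\le1$. Let $e(x)=\cT(p_t^x)$. Then $\sum e\rho\le C$ and $|W(x,y)|\le A\min\{e(x),e(y)\}$. The kernel
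$$Q(x,y)=e(x)+e(y)+W(x,y)-2\eH$$
satisfies $(Q,1)=2\delta$. It is copositive: for a probability $\nu$, the convexity of $\cT$ gives
$$\frac12\sum_{x,y}Q(x,y)\nu(x)\nu(y)\ge\EH\bigg(\Big(\sum_x\nu(x)p_t^x\Big)^{1/2}\bigg)-\eH\ge0.$$
To make it bounded, let $G=\{e\le C_0\}$ and $Q_G=Q\1_{G\times G}$, which is still copositive. If the constant $C_0$ is large enough, then
$$2\delta-(Q_G,1)=(Q-Q_G,1)\ge\sum_{x\notin G}\big(2e(x)-C\big)\rho(x)\ge\sum_{x\notin G}e(x)\rho(x).$$
Hence $0\le(Q_G,1)\le2\delta$ and $\sum_{x\notin G}e\rho\le2\delta$. With $f=(e-\eH)\1_G$ we write
$$W=Q_G-(f\otimes\1_G+\1_G\otimes f)+W(1-\1_{G\times G}).$$
The first term is handled by Lemma~\ref{lem:copositive} and the second by~\eqref{eq:star}. The third has $L^2$ norm at most $C\sqrt\delta$, because $W^2\le A^2e\otimes e$.
\end{proof}

\begin{proposition}[\textbf{Correlation energy}]\label{prop:log}\mbox{}\\
If $t_*\ge2$ is a power of two, then
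$$|(w,\Gamma)|\le g+C_1\Big(t_*\cD+\norm\chi_2^2+\frac L{t_*}+\norm\Gamma_\op\log t_*\Big),$$
where $C_1\ge1$ depends only on $A$ and on the constant in~\eqref{sel3}.
\end{proposition}

\begin{proof}
We have $\Gamma=2\chi+\chi^2$, and $|(w,\chi^2)|\le C(\cD+\norm\chi_2^2)$ by~\eqref{eq:form}. Let $t$ run over the powers of two in $[2,t_*)$. We put $D_t=(\Pi_t-\Pi_{3t})\chi$ and $D_*=\Pi_{t_*}\chi$, so that
$$(w,\chi)=\big(w,(1-\Pi_4)\chi\big)+\sum_t(\Pi_tw,D_t)+(\Pi_{t_*}w,D_*).$$
By~\eqref{eq:form} and the spectral theorem, the first term is at most $C\sqrt\cD$ in absolute value. For the last term we use $2D_*=\Pi_{t_*}\Gamma-\Pi_{t_*}\chi^2$. Then Lemma~\ref{lem:scale}, \eqref{eq:star} and~\eqref{eq:cost} give
$$|(\Pi_{t_*}w,D_*)|\le C\Big(\norm\Gamma_\op+\norm\chi_2^2+\sqrt{g+L/t_*}\,\norm\chi_2\Big).$$
For the other terms, let $(Z_t)$ be the stationary process on $Y^2$ with semigroup $\Pi_t$. By the Cauchy--Schwarz inequality,
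$$\norm{(1-\Pi_{2t})\chi^2}_1\le\E\big|\chi(Z_0)^2-\chi(Z_{2t})^2\big|\le2\norm\chi_2\sqrt{2\big(\chi,(1-\Pi_{2t})\chi\big)}.$$
As $2D_t=(\Pi_t-\Pi_{3t})\Gamma-\Pi_t(1-\Pi_{2t})\chi^2$, we deduce that
$$\norm{D_t}_*\le\norm\Gamma_\op+C\norm\chi_2\sqrt{t\cD}.$$
Moreover $\sum_tt^{-1}\norm{D_t}_2^2\le C\cD$, because $\sum_tt^{-1}(e^{-t\lambda}-e^{-3t\lambda})^2\le C\lambda$ for $\lambda\ge0$. Lemma~\ref{lem:scale} and~\eqref{eq:cost} now give
$$\sum_t|(\Pi_tw,D_t)|\le C\Big(\norm\Gamma_\op\log t_*+\norm\chi_2\sqrt{t_*\cD}+\sqrt{(t_*g+L)\cD}\Big).$$
We conclude by applying Young's inequality to each product.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}, items $(i)$ and $(iii)$}

\subsubsection*{\bf Step 1. Finite systems}
We claim that every finite system satisfies
\begin{equation}\label{eq:finitelog}
N\eH-E(N)\le C(L+\log N).
\end{equation}
Apply Proposition~\ref{prop:select} with $b=12C_1$. This is legitimate, because the constant in~\eqref{sel3} does not depend on $b$. We only have to treat the second alternative, and to bound $kS$. If $k<24C_1$, then $kS\le C$. Otherwise let $t_*$ be the largest power of two not exceeding $k/(12C_1)$. By Proposition~\ref{prop:log}, \eqref{sel1} and~\eqref{sel2},
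$$S\le\frac S2+\frac{C(L+\log N)}k.$$
This proves~\eqref{eq:finitelog}.

\subsubsection*{\bf Step 2. Localization}
Consider a lattice system. Let $\sum_z\phi_z^2=1$ be a smooth periodic partition of unity, with each $\phi_z$ supported in a cube of side $\ell=N^{1/(2s)}$. By~\eqref{eq:IMS} and~\eqref{eq:jump}, $\sum_z\phi_zT\phi_z\le T+C/N$. We apply this in each variable to a ground state $\Psi$ of $H_N$. For some $z_1,\dots,z_N$, the function $\prod_j\phi_{z_j}(x_j)\Psi$ is non-zero and, once normalized, has an energy at most $E(N)+C$.

Let $X'$ be the part of $X$ in the union of the corresponding $N$ cubes. The system restricted to $X'$ has $E'(N)\le E(N)+C$ and $\eH'\ge\eH$. By~\eqref{eq:coercive}, $\inf\sigma(T_{X'})\le C$, so it satisfies~\eqref{eq:finite} with a larger constant. By~\eqref{A1}, Jensen's inequality and~\eqref{eq:symbol},
$$\Tr e^{-T_{X'}}\le\Tr\big(\1_{X'}e^{-K_a/A}\big)\le Ca^d|X'|\le CN\ell^d.$$
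Thus $L\le C\log N$ for the restricted system. Item $(i)$ follows from~\eqref{eq:finitelog} and Lemma~\ref{lem:discrete}.

\subsubsection*{\bf Step 3. The two-particle density}
We return to the continuum. Let $W$ be a real symmetric function in the unit ball of $L^\infty(\R^{2d})$. The potentials $V+1$ and $w+W$ satisfy \eqref{A1}--\eqref{A3}, uniformly in $W$. For a finitely supported probability $\mu$ on normalized functions of $C_c^\infty$, let
$$\Lambda(\mu,W)=\int\EH\,d\mu+\frac12\iint W\Big(\int|u|^2\otimes|u|^2\,d\mu(u)-\pi_\Psi\Big).$$
Item $(i)$ for the interaction $w+W$ gives
$$\inf_\mu\Lambda(\mu,W)\le N^{-1}\big(\pscal{\Psi,H_N\Psi}+C\log N\big).$$
The function $\Lambda$ is affine in each variable. It is weakly-$\ast$ continuous in $W$, which varies in a weakly-$\ast$ compact convex set. By the minimax theorem~\cite{Sion}, the same bound holds for $\inf_\mu\max_W\Lambda$. We compute the maximum and subtract $\eH\ge E(N)/N$. After increasing $C$, this is $(iii)$.\qed

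\section{The bound of order one}\label{sec:one}

In this section we prove item $(ii)$ of Theorem~\ref{thm:main}. We consider a lattice system satisfying~\eqref{A4}.

\begin{proposition}[\textbf{Correlation energy under the tail condition}]\label{prop:one}\mbox{}\\
If $\pi$ satisfies~\eqref{sel3}, then $|(w,\Gamma)|\le C\big(\norm\Gamma_\op+\sqrt\cD\big)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, item $(ii)$]
We apply Proposition~\ref{prop:select} with $b=1/L$. In the second alternative, Proposition~\ref{prop:one} gives $S\le C/k+C\sqrt{S/k}$, that is, $kS\le C$. In both alternatives $N\eH-E(N)\le C$, and we conclude by Lemma~\ref{lem:discrete}.
\end{proof}

The idea behind Proposition~\ref{prop:one} is that $h$ has a bounded number of low-energy modes per unit volume. To express this we use weights adapted to $K_a$. Let $\cJ'=\sum_{|z|>1}\cJ(z)\delta_z$. By~\eqref{eq:jump} its mass is at most a constant $C_2>0$. The even function
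$$\varkappa=\sum_{j\ge0}(2C_2)^{-j}\,(\cJ')^{*j}*e^{-|\cdot|}$$
on $\R^d$ satisfies
$$e^{-|x|}\le\varkappa(x)\le2,\quad\int\varkappa\le C,\quad\varkappa(y)\le e^{|x-y|}\varkappa(x),\quad\cJ'*\varkappa\le2C_2\varkappa.$$
We call \emph{weight} any function $\phi=(\mu*\varkappa)^{\alpha/2}$, where $\mu$ is a probability measure on $\R^d$ and $0\le\alpha\le1$. Then $0<\phi^2\le2$ and
\begin{equation}\label{eq:weight}
\sum_y\cJ(x-y)\big(\phi(x)-\phi(y)\big)^2\le C\phi(x)^2.
\end{equation}
For $\alpha=1$ this follows from~\eqref{eq:jump} and the last two properties of $\varkappa$, used for $|x-y|\le1$ and $|x-y|>1$ respectively. For $\alpha<1$ we then use $|r^\alpha-1|\le|r-1|$.

\begin{lemma}[\textbf{Local compactness}]\label{lem:local}\mbox{}\\
Assume~\eqref{sel3}. For every weight $\phi$ we have, on $\ell^2(Y)$,
\begin{equation}\label{eq:cacc}
\phi T_Y\phi\le C(h+\phi^2).
\end{equation}
If $\Theta$ is a weight with $\alpha=1$, then the Hilbert--Schmidt norm of $\Theta e^{-h}$ is at most $C$.
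\end{lemma}

\begin{proof}
By~\eqref{eq:IMS} and~\eqref{eq:weight}, for real $v$,
\begin{equation}\label{eq:cacc2}
\pscal{\phi v,h\phi v}\le\pscal{\phi^2v,hv}+C\norm{\phi v}^2.
\end{equation}
The increments of $\sqrt{4-\phi^2}$ are bounded by those of $\phi$, so this function satisfies the same inequality, with the same error term $C\norm{\phi v}^2$. Adding the two and using $h\ge0$ gives $\phi h\phi\le4h+C\phi^2$. With~\eqref{sel3}, this proves~\eqref{eq:cacc}.

From~\eqref{eq:cacc2} and~\eqref{sel3} we also get $\pscal{\phi v,T_Y\phi v}\le2\pscal{\phi v,\phi(h+C_3)v}$ for a constant $C_3>0$. Since $T_Y\ge1$, the operators
$$B_\alpha=T_Y^{1/2}\,\Theta^\alpha(h+C_3)^{-1}\Theta^{-\alpha},\qquad0\le\alpha\le1,$$
have norm at most $2$. Fix an integer $q>d/(2s)$ and let $M=\Theta^{1/q}T_Y^{-1/2}$. Then
$$\Theta(h+C_3)^{-q}=MB_{(q-1)/q}\cdots MB_{1/q}\,MB_0.$$
By~\eqref{A1} we have $T_Y^{-1}\le A\1_Y(K_a+1)^{-1}\1_Y$. We use the Lieb--Thirring inequality $\Tr(FGF)^q\le\Tr F^{2q}G^q$ for $F,G\ge0$, and then~\eqref{eq:symbol}:
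$$\Tr(MM^*)^q\le C\Tr\big(\Theta^2\1_Y(K_a+1)^{-q}\big)\le Ca^d\sum_{x\in Y}\Theta(x)^2\le C.$$
H\"older's inequality in Schatten spaces now bounds the Hilbert--Schmidt norm of $\Theta(h+C_3)^{-q}$, and hence that of $\Theta e^{-h}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
The kernel $w_1(x-y)$ is a superposition of the rank-one kernels $e^{ip\cdot x}e^{-ip\cdot y}$. Therefore $|(w_1,\Gamma)|\le A\norm\Gamma_\op$.

For the other part of $w$, let $\omega=(\mu*\varkappa)^{1/2}$, with $\mu$ proportional to $\sum_z(\sup_{z+[0,1]^d}\omega_0^2)\,\delta_z$. Then $|\omega_0|\le C\omega$. Let also $\Theta=(\rho*\varkappa)^{1/2}$. We write $\omega$, $w_2$ and $\Theta$ for the kernels $\omega(x-y)$, $w_2(x-y)$ and $\Theta(x)$. On each unit cube $B$ we have $\Theta^2\ge c\rho(B)$, and $\omega$ varies by a bounded factor. Summing over a tiling by such cubes gives
\begin{equation}\label{eq:ratio}
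\norm{\omega/\Theta}_2^2\le C\int_{\R^d}\omega^2\le C.
\end{equation}

\subsubsection*{\bf Step 1. Local bounds on $\chi$}
Let $f=1+\chi$ and $\tilde f=(\Pi_1f^2)^{1/2}$. Both are normalized in $L^2$, and $\tilde f\ge\Pi_1f$. Hence
$$\norm{f-\tilde f}_2^2\le2\big(f,(1-\Pi_1)f\big)\le4\cD.$$
Since $\tilde f^2-1=\Pi_1\Gamma$, both $|\tilde f-1|$ and $(\tilde f-1)^2$ are bounded by $|\Pi_1\Gamma|$. By Lemma~\ref{lem:local}, $\norm{\Theta\,\Pi_1\Gamma}_2\le C\norm\Gamma_\op$. Writing $\chi=(\tilde f-1)+(f-\tilde f)$ and using~\eqref{eq:ratio}, we obtain
\begin{equation}\label{eq:localchi}
\norm{\Theta\chi}_2\le C\big(\norm\Gamma_\op+\sqrt\cD\big),\qquad(\omega,\chi^2)\le C\big(\norm\Gamma_\op+\cD\big).
\end{equation}

\subsubsection*{\bf Step 2. The singularities}
We combine $|w_2|\le CT_Y$ with~\eqref{eq:cacc}. In the variable $x$, for the vector $u\chi(\cdot,y)$ and the weights $\omega(\cdot-y)^{1/2}$ and $\Theta$, this gives
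$$(|w_2|,\omega\chi^2)\le C\cD+C(\omega,\chi^2),\qquad(|w_2|,\Theta^2\chi^2)\le C\cD+C\norm{\Theta\chi}_2^2.$$
In the variable $y$, for the vector $u$ and the weight $\omega(x-\cdot)$, it gives $(|w_2|,\omega^2/\Theta^2)\le C\norm{\omega/\Theta}_2^2\le C$. Finally, by the Cauchy--Schwarz inequality,
$$(|w_2|,\omega|\Gamma|)\le2\,(|w_2|,\Theta^2\chi^2)^{1/2}\,(|w_2|,\omega^2/\Theta^2)^{1/2}+(|w_2|,\omega\chi^2).$$
The result follows from~\eqref{eq:localchi} and $\cD\le C$.
\end{proof}

\section{An interaction with unbounded error}\label{sec:example}

Here $T=-\Delta$, and the constants depend only on $d$. We denote by $H_N^v$ the Hamiltonian with interaction $v(x-y)$, and write $v[\nu]=\iint v(x-y)\nu(x)\nu(y)\,dx\,dy$. The interaction of Theorem~\ref{thm:example} is a sum of the following building blocks.

\begin{proposition}[\textbf{Building block}]\label{prop:block}\mbox{}\\
Let $0<\eps\le1$. For infinitely many $N$ there are an even continuous $v\in L^1(\R^d)$, with $|v|\le C$ and $v\to0$ at infinity, and a normalized $\Psi\in H^1(\R^{dN})$, such that
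\begin{gather}
v[\nu]\ge-\int|\nabla\sqrt\nu|^2\quad\text{for all probability densities }\nu,\label{eq:stable}\\
\pscal{\Psi,H_N^{\eps v}\Psi}\le-c_0\,\eps^2\,\frac{\log N}{\log\log N},\label{eq:gain}
\end{gather}
with $c_0=c_0(d)>0$. Moreover, under $|\Psi|^2$ the difference of the positions of any two particles has a density bounded by $CN^{-4}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
We take $w=\sum_{i\ge1}\eps_iv^{(i)}$, starting with $\eps_1=1/2$. Given $\eps_i$ and the previous terms, we choose $N_i\ge2$, $v^{(i)}$ and $\Psi_i$ from Proposition~\ref{prop:block}, with $N_i$ so large that
$$\sum_{j<i}\norm{v^{(j)}}_{L^1}\le N_i,\qquad\delta_{N_i}\le\frac{c_0\eps_i^2}2,\qquad\frac{\eps_i^2\log N_i}{\log\log N_i}\ge i.$$
We then set $\eps_{i+1}=\eps_i/N_i$. The series converges uniformly, and $\eH\ge0$ by~\eqref{eq:stable}. The terms $j<i$ and the terms $j>i$ each contribute at most $C$ to the energy of $\Psi_i$. Hence $E(N_i)\le C-c_0\eps_i^2\log N_i/\log\log N_i$, which gives the result for large $i$.
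\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
We superpose $J$ functions of positive type which oscillate on different scales. Each one lowers the many-body energy by an amount of order one. We remove their peaks at the origin to keep the sum bounded, and we show that a bounded repulsion restores~\eqref{eq:stable}.

\subsubsection*{\bf Step 1. Definition of $v$}
For a large integer $J$ and $1\le j\le J+1$, let
\begin{gather*}
R=J^4,\qquad\ell_j=J^{4j},\qquad M_j=R\,\ell_j^{-2},\qquad\ell=\ell_{J+1},\\
n=\ell^{20d},\qquad N=2n,\qquad r=N^4,\qquad L_j=rM_j^{1/d}.
\end{gather*}
Then $\ell\le L_j\le r$, and $J$ is comparable to $\log N/\log\log N$. Below, sums over $j$ run from $1$ to $J$.

Fix an even $\beta\in C_c^\infty$, supported in the unit ball, with $0\le\beta\le\beta(0)=1$ and $\widehat\beta\ge0$. Thus $\beta(x)=\E\cos(\xi\cdot x)$ for a random vector $\xi$ with finite moments. With independent copies $\xi_{jk}$ of $\xi$, let
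$$f_j(x)=\frac1R\sum_{k=1}^R\Big(\cos(\xi_{jk}\cdot x/\ell_j)-\beta(x/\ell_j)\Big).$$
The tent function $\Lambda_t(x)=\prod_{i=1}^d(1-|x_i|/t)_+$ satisfies
\begin{equation}\label{eq:tent}
\Lambda_t(x-y)=t^{-d}\int\1_{z+[0,t]^d}(x)\,\1_{z+[0,t]^d}(y)\,dz.
\end{equation}
Let $\psi$ be a real even Schwartz function with $\int\psi(x)e^{-ip\cdot x}dx=1$ for $|p|\le2$, and let $\psi_r=r^{-d}\psi(\cdot/r)$. With a constant $C_0$ to be fixed below, we define $v_j=f_j\Lambda_{L_j}$ and
$$v=\sum_jv_j+\frac4J\sum_j(\delta_0-\psi_r)*(\delta_0-\psi_r)*\Lambda_{L_j}+C_0\Lambda_{2\ell}.$$
We call the sample \emph{good} if $|f_j|\le1/J$ on $[-r,r]^d$ for all $j$. We always have $|v|\le CJ$, and $|v|\le C$ for a good sample.

For large $J$, the sample is good with probability at least $1-N^{-2}$. Indeed, all the $|\xi_{jk}|$ are at most $N$, except with probability $CJ^5N^{-3}$. In that case it suffices to check that $|f_j|\le1/(2J)$ on a grid of $(CJNr)^d=e^{O(J\log J)}$ points. By Hoeffding's inequality, this fails at a given point with probability at most $2e^{-J^2/8}$.

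\subsubsection*{\bf Step 2. Good samples satisfy~\eqref{eq:stable}}
Let $\nu_j(x)$ and $\nu_*(x)$ be the masses of $\nu$ in the balls $B(x,\ell_j)$ and $B(x,\ell)$, and let $\bar\nu=\nu*\psi_r$. For a cube $B$ of side $L_j$ we have $|\bar\nu(B)|\le\norm\psi_\infty M_j$. We claim that
$$f_j[\nu\1_B]+\frac4J\big(\nu(B)-\bar\nu(B)\big)^2\ge-\int_B\nu\,\min\{\nu_j,CM_j\}.$$
If $\nu(B)\ge2\norm\psi_\infty M_j$, the left side is non-negative, because $|f_j|\le1/J$. Otherwise we use that $f_j+\beta(\cdot/\ell_j)$ is of positive type. Averaging over $B$ as in~\eqref{eq:tent} gives
\begin{equation}\label{eq:stable2}
v[\nu]\ge2^{-d}C_0\int\nu\,\nu_*-\sum_j\int\nu\,\min\{\nu_j,CM_j\}.
\end{equation}
For fixed $x$, the indices $j$ with $M_{j+1}\le\nu_*(x)$ contribute at most $C\nu_*(x)$ to the sum of the minima. Indeed, the first of them contributes at most $\nu_*(x)$, and the others are bounded by a geometric series.

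On the set $E_j=\{\nu_*<M_{j+1}\}$ we use instead Poincar\'e's inequality in the ball $B(x,J\ell_j)$, which gives
$$\nu_j(x)\le2J^{-d}\nu_*(x)+CJ^2\ell_j^2\int_{B(x,J\ell_j)}|\nabla\sqrt\nu|^2.$$
Since $2J\ell_j\le\ell$, any ball of radius $J\ell_j$ which meets $E_j$ has mass at most $M_{j+1}$. As $\ell_j^2M_{j+1}=J^{-4}$, Fubini's theorem gives
$$\sum_j\int_{E_j}\nu\,\nu_j\le2\int\nu\,\nu_*+\frac CJ\int|\nabla\sqrt\nu|^2.$$
Inserting these bounds in~\eqref{eq:stable2} proves~\eqref{eq:stable}, for a suitable $C_0=C_0(d)$ and large $J$.

\subsubsection*{\bf Step 3. The trial state}
Let $u_1$ be a real normalized Schwartz function whose Fourier transform is supported in the unit ball. Let $u=r^{-d/2}u_1(\cdot/r)$ and $\rho=u^2$. Then $\rho\le Cr^{-d}$ and $\rho*\psi_r=\rho$. We regard functions of $x-y$ as kernels on $L^2(\rho)$, with the notation of Section~\ref{sec:reduction}. Let $\zeta=\sum_j\ell_j^2v_j$, so that $|\zeta|\le\ell^2$. Let $\zeta^\circ(x,y)$ be obtained from $\zeta(x-y)$ by subtracting its $\rho$-mean in each variable.

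We call the positions of the particles $x_1,\dots,x_n,y_1,\dots,y_n$. For $0<\lambda\le1$, let
$$G(y)=-\frac\lambda n\sum_{i=1}^n\zeta^\circ(x_i,y),\qquad\sigma=\frac14\Big(\sin G-\int\rho\sin G\Big),$$
and
$$\Psi=\prod_{i=1}^nu(x_i)\prod_{k=1}^nu(y_k)\sqrt{1+\sigma(y_k)}.$$
Under $|\Psi|^2$, the $x_i$ are independent with law $\rho$. Given them, the $y_k$ are independent with law $\rho(1+\sigma)$. Since $|\sigma|\le1/2$, all the two-particle marginals are at most $C\rho\otimes\rho$. This proves the last assertion of the proposition.

The kinetic energy of $\Psi$ is at most $CNr^{-2}+C\lambda^2\norm{\nabla\zeta}_2^2$. The first term comes from the derivatives of $u$. For the other derivatives in $y_k$, we use that $\nabla G$ is a sum of independent centered terms. For those in $x_i$, the cross terms between different $y_k$ vanish, because $\int\rho\,\nabla_{x_i}\sigma=0$. In both cases each particle contributes at most $C\lambda^2\norm{\nabla\zeta}_2^2/n$.

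The average of $\int\rho\,|\sigma-G/4|\le C\int\rho|G|^3$ over the $x_i$ is at most $C\ell^6n^{-3/2}$. Also $|G|\le4\ell^2$ and $|v|\le C\ell$. So in the interaction energy we may replace $\sigma$ by $G/4$, with a total error at most $C\ell^9n^{-1/2}$. As $J\to\infty$ we get, uniformly in the sample,
\begin{multline}\label{eq:trial}
\pscal{\Psi,H_N^{\eps v}\Psi}\le C\lambda^2\norm{\nabla\zeta}_2^2+\frac{\eps N}2(v,1)-\frac{\eps\lambda n}{4(N-1)}(v,\zeta^\circ)\\
+\frac{\eps\lambda^2(n-1)}{32(N-1)}\,I(\zeta^\circ)+o(1),
\end{multline}
where $I(\zeta)=\iiint v(x-y)\zeta(x,z)\zeta(y,z)\rho(x)\rho(y)\rho(z)\,dx\,dy\,dz$.

\subsubsection*{\bf Step 4. Averaging over the sample}
The covariance of $\cos(\xi\cdot x)$ and $\cos(\xi\cdot x')$ is
$$\tfrac12\beta(x-x')+\tfrac12\beta(x+x')-\beta(x)\beta(x').$$
It is equal to $1/2$ when $x=x'$ and $|x|\ge1$. It also shows that $\E\,\zeta(x)\zeta(x')=0$, unless $|x-x'|\le2\ell$ or $|x+x'|\le2\ell$. Hence $\E\norm{\zeta-\zeta^\circ}_2^2\le C\ell^4(\ell/r)^d$, and we may replace $\zeta^\circ$ by $\zeta$ in the expectation of~\eqref{eq:trial}, at a cost $o(1)$. For the same reason, the deterministic part of $v$ contributes $o(1)$ to $\E I(\zeta)$. Since $\rho*\psi_r=\rho$, we also have $N\E(v,1)\le CN(\ell/r)^d=o(1)$.

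The summands of the $f_j$ are independent and centered. In the remaining expectations, only the terms in which all the factors have the same index $(j,k)$ survive. We have $(\Lambda_{L_j}^2,1)\ge cM_j$, and any cube of side $2L_j$ has $\rho$-mass at most $CM_j$. Therefore
\begin{gather*}
\E(v,\zeta)\ge c\sum_j\frac{\ell_j^2M_j}R=cJ,\qquad\E\norm{\nabla\zeta}_2^2\le C\sum_j\frac{\ell_j^2M_j}R=CJ,\\
|\E I(\zeta)|\le C\sum_j\frac{\ell_j^4M_j^2}{R^2}+o(1)\le CJ.
\end{gather*}
The expected energy is thus at most $(C\lambda^2-c\eps\lambda)J+o(1)$. Taking for $\lambda$ a small multiple of $\eps$ makes it at most $-c\eps^2J+o(1)$. The energy is always at least $-CNJ$, and bad samples have probability at most $N^{-2}$. For large $J$, some good sample therefore satisfies~\eqref{eq:gain}.
\end{proof}

\appendix
\section{Proof of the discretization lemma}\label{app}

Here we prove Lemma~\ref{lem:discrete}. Fix $N$, and normalized functions $\Psi_0,u_0\in C_c^\infty$ with
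$$\pscal{\Psi_0,H_N\Psi_0}<E(N)+1,\qquad\pscal{u_0,Tu_0}<A+1.$$

\subsubsection*{\bf Step 1. Continuous potentials}
Let $\varphi\ge0$ be an even mollifier. We replace $V$ by $V*\varphi$ and $w$ by $w*(\varphi\otimes\varphi)$. The two strict inequalities persist if the support of $\varphi$ is small enough.

For an $n$-particle function $\Psi\in C_c^\infty$, let $\Psi'=(|\Psi|^2*\varphi^{\otimes n})^{1/2}$. By convexity and translation invariance, $\Psi'$ has no more kinetic energy than $\Psi$. Its potential energy for the old potentials is that of $\Psi$ for the new ones. It is an admissible trial state, being continuous, compactly supported and in $H^s$. It follows that $\eH$ does not decrease, and that the lower bounds in~\eqref{A1} and~\eqref{A3} persist. So does~\eqref{A2}, by translation invariance.

Condition~\eqref{A4} persists with a larger constant. Indeed, we convolve $w_1$ and $\omega_0w_2$ with $\varphi*\varphi$, and take as the new $\omega_0$ a positive continuous majorant of $\sup_{|z|\le1}|\omega_0(\cdot+z)|$. The new $w_2$ is continuous and bounded by $|w_2|*\varphi*\varphi$.

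\subsubsection*{\bf Step 2. Passing to the lattice}
Let $\Omega$ be a closed cube such that $u_0$ and $\Psi_0$ are supported in $\Omega$ and $\Omega^N$. We restrict the potentials to $X=\Omega\cap a\Z^d$. As $a\to0$, $K_a(p)\to K(p)$ locally uniformly. By Poisson summation, the lattice energies of the normalized restrictions of $\Psi_0$ and $u_0$ converge to their energies in the continuum.

Conversely, fix $n$ and let $\Psi_a$ be normalized functions on $X^n$ with bounded kinetic energy. Along a subsequence, the associated normalized step functions converge weakly to some $\Psi$ supported in $\Omega^n$. The correspondingly normalized Fourier series of $\Psi_a$ then converge to $\widehat\Psi$, pointwise and boundedly. By~\eqref{eq:symbol}, their mass at large momenta in the Brillouin zone is uniformly small. Hence $\norm\Psi=1$, and the convergence is strong. The potential energies converge and, by Fatou's lemma, the kinetic energy of $\Psi$ is at most the lower limit of those of $\Psi_a$.

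This shows that the lower limit of the lattice Hartree energies is at least $\eH$. It also shows that each operator inequality in \eqref{A1}--\eqref{A4} holds on $X$ up to an additive error $o(1)$. Indeed, each one says that a positive multiple of the kinetic energy plus a continuous potential is non-negative. The error is uniform in the parameter $y$, by uniform continuity on $\Omega^2$. We absorb these errors by adding $1$ to $V$ and increasing $A$.

For small $a$ we have thus obtained a lattice system, whose constant depends only on $A$ and $d$, and for which $N\eH-E(N)$ is at least its original value minus $2$. This proves the lemma.\qed

\end{document}
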